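\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

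\title[Complete Integrability of Free NC Equations]{Complete Integrability of Free Noncommutative Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaliuzhnyi-Verbovetskyi, Stevenson and Vinnikov determined when a free noncommutative function has an antiderivative. We prove, in the same generality, the full Frobenius theorem, where the right-hand side depends on the unknown function. Maximal solutions are unique, are cut out by explicit equations, and are rational when the right-hand side is a polynomial. We also find the exact condition for a complete first integral to exist over a field, show that it is strictly stronger than involutivity, and extend the antiderivative theorem to forms of every degree.
\end{abstract}

\maketitle

\section*{Introduction}

A free noncommutative (nc) function takes square matrices of every size to matrices of the same size, compatibly with direct sums and similarities. The subject goes back to Taylor \cite{Tay} and Voiculescu \cite{Voi04}. Its calculus, which is built on a difference-differential operator $\Delta$, is set out in \cite{KVV}.

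Kaliuzhnyi-Verbovetskyi, Stevenson and Vinnikov \cite[Theorem 1.1]{KSV} proved that $\Delta f=F$ is solvable exactly when ${_0\Delta}F={_1\Delta}F$, and they extended this to unknown functions of higher order \cite[Theorem 2.1]{KSV}. Augat \cite{Aug} gave a version for analytic free vector fields on connected domains. Related Poincar\'e lemmas for free and cyclic gradients are due to Mai and Speicher \cite{MS} and Ito \cite{Ito}. In these results the derivative is prescribed in advance, whereas the classical Frobenius theorem \cite[Section 10.9]{Die} concerns the nonlinear equation $f'(x)=F(x,f(x))$. Our aim is to prove the nc counterpart of that theorem. Nonlinear nc equations in one scalar time variable, where no integrability condition arises, are treated in \cite{AKV}.

We first recall what is needed from \cite[Chapters 2 and 3]{KVV}. All modules are over a unital commutative ring $\R$, and $\M_{\nc}=\bigsqcup_n\M^{n\times n}$. An \emph{nc set} is a set $\Omega\subseteq\M_{\nc}$ closed under direct sums, and $\Omega_n=\Omega\cap\M^{n\times n}$. It is \emph{right admissible} if, whenever $X,X'\in\Omega$ and $Z$ has the matching size, $\sm{X&rZ\\0&X'}\in\Omega$ for some invertible $r\in\R$. We use the convention $A\otimes B=[a_{ij}B]$ and write $X^{\oplus m}=I_m\otimes X$. Standard basis columns are denoted by $e_i$ and matrix units by $E_{ij}$.

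Suppose that $f$ assigns to points $X^j\in\Omega^{(j)}_{n_j}$, $0\le j\le k$, a $k$-linear map
$$f(X^0,\ldots,X^k)\colon\N_1^{n_0\times n_1}\times\cdots\times\N_k^{n_{k-1}\times n_k}\to\N_0^{n_0\times n_k}.$$
To treat all positions alike, we take matrices $Z^0,Z^{k+1}$ over $\R$ and put
$$f[Z^0,X^0,Z^1,\ldots,Z^k,X^k,Z^{k+1}]=Z^0f(X^0,\ldots,X^k)(Z^1,\ldots,Z^k)Z^{k+1}.$$
We display only the part of this string that changes. Then $f$ is an \emph{nc function of order $k$}, written $f\in\T^k(\Omega^{(0)},\ldots,\Omega^{(k)};\N_{0,\nc},\ldots,\N_{k,\nc})$, if in each position and for all matrices $S$ over $\R$,
\begin{equation}\label{int}
SX'=XS\quad\Longrightarrow\quad f[AS,X',B]=f[A,X,SB].
\end{equation}
An nc function with no order specified has order $0$. On right admissible sets there are nc functions ${_j\Delta}f$ of order $k+1$, determined by the following identity in position $j$:
\begin{equation}\label{tri}
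f\Big[\sm{A_1&A_2},\sm{X&Z\\0&X'},\sm{B_1\\B_2}\Big]
=f[A_1,X,B_1]+{_j\Delta}f[A_1,X,Z,X',B_2]+f[A_2,X',B_2].
\end{equation}
For $k=0$ we write $\Delta={_0\Delta}$. Since ${_j\Delta}f$ is linear in $Z$, we may always rescale $Z$ so that the triangular matrix lies in the domain. For $Z=SX'-XS$ that matrix is intertwined with $X'$ by $\sm{S\\I}$, which gives the difference formula
\begin{equation}\label{diff}
{_j\Delta}f[A,X,SX'-XS,X',B]=f[AS,X',B]-f[A,X,SB].
\end{equation}
The only result of \cite{KSV} that we use is its Proposition 1.7: on nc functions of order $k$,
\begin{equation}\label{cos}
{_{j+1}\Delta}\,{_i\Delta}={_i\Delta}\,{_j\Delta},\qquad 0\le i\le j\le k.
\end{equation}

The equation studied here is
\begin{equation}\label{eq}
\Delta f(X,Y)(Z)=F\big((X,f(X)),(Y,f(Y))\big)(Z).
\end{equation}
To a point $P=(X,U)$ of size $s$ we attach the module
$$\E(P)=\{S\in\R^{s\times s}: SU-US=F(P,P)(SX-XS)\}.$$
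Three properties of these modules govern \eqref{eq}.
\begin{enumerate}
\item The equation is involutive, meaning that its curvature vanishes, if and only if every $\E(P)$ is an algebra. This holds if and only if a solution with matrix coefficients passes through every point.
\item In that case an nc solution passes through $P$ if and only if $\E(P)$ is the full matrix algebra. There is then a largest such solution.
\item Over a field, a complete nc first integral exists if and only if every $\E(P)$ equals its bicommutant. The Riccati equation shows that this does not follow from involutivity, even locally.
\end{enumerate}

The first step of the proofs is to define $\E(P,Q)$ for two points and to show that the curvature measures the failure of $\E(P,Q)\E(Q,R)\subseteq\E(P,R)$. Next, we call $P$ and $Q$ equivalent if $I$ lies in both $\E(P,Q)$ and $\E(Q,P)$. The equivalence classes turn out to be the leaves, so no integration is needed. The identity defining $\E(P,Q)$ is modeled on the one verified for antiderivatives in the proof of \cite[Theorem 1.3]{KSV}. That the leaves are single-valued on any domain is in keeping with Pascoe's free monodromy theorem \cite{Pas}.

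Section 1 proves (1) and (2), and Section 2 proves (3). Section 3 returns to prescribed derivatives and proves a Poincar\'e lemma in every degree; the two main theorems of \cite{KSV} are its case of degree one. Section 4 treats polynomial and analytic right-hand sides. It ends with a question on analytic first integrals that we have not settled.

\section{Integrability of First Order NC Equations}

Let $\Omega\subseteq(\M\oplus\N)_{\nc}$ be a right admissible nc set, with points written $P=(X_P,U_P)$, and let $F\in\T^1(\Omega,\Omega;\N_{\nc},\M_{\nc})$.

\begin{definition}
Let $P\in\Omega_p$, $Q\in\Omega_q$ and $R\in\Omega$.
\begin{enumerate}
\item For $Z\in\M^{p\times q}$ put $\widehat Z=(Z,F(P,Q)(Z))$. Matrices of this form are \emph{horizontal} at $(P,Q)$.
\item The \emph{curvature} of $F$ is
$$K(P,Q,R)(Z,W)={_0\Delta}F(P,Q,R)(\widehat Z,W)-{_1\Delta}F(P,Q,R)(Z,\widehat W),$$
where $\widehat W$ is formed at $(Q,R)$. We call $F$ \emph{involutive} if $K=0$.
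\item For $S\in\R^{p\times q}$ put
$$\Theta_{PQ}(S)=SU_Q-U_PS-F(P,Q)(SX_Q-X_PS).$$
Let $\E(P,Q)=\ker\Theta_{PQ}$ and $\E(P)=\E(P,P)$. Thus $S\in\E(P,Q)$ means that $SQ-PS$ is horizontal.
\item For $p=q$ write $P\sim Q$ if $I\in\E(P,Q)\cap\E(Q,P)$, that is, if
\begin{equation}\label{leaf}
U_Q-U_P=F(P,Q)(X_Q-X_P)=F(Q,P)(X_Q-X_P).
\end{equation}
\item A \emph{solution} is an nc function $f\colon\Gamma\to\N_{\nc}$ on a right admissible nc set $\Gamma\subseteq\M_{\nc}$ whose graph lies in $\Omega$ and which satisfies \eqref{eq}. It \emph{passes through} the points of its graph.
\item Regard $\bigsqcup_m\Omega_{ms}$ as a right admissible nc set over $\M^{s\times s}\oplus\N^{s\times s}$, so that a matrix $S$ over $\R$ acts as $S\otimes I_s$. A solution for the restriction of $F$ to this set is an \emph{$s$-solution}.
\end{enumerate}
\end{definition}

An $s$-solution may have $s\times s$ coefficients, as $f(X)=X+C^{\oplus m}$ does. Such functions are needed if arbitrary initial values are to be allowed, since the value of an nc function at $X$ commutes with every matrix over $\R$ that commutes with $X$. Our main result is as follows.

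\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $F$ is involutive.
\item The bilinear map $K(P,P,P)$ is symmetric for every $P\in\Omega$.
\item $\E(P)$ is closed under multiplication for every $P\in\Omega$.
\item For every $s$ and every $P\in\Omega_s$, some $s$-solution passes through $P$.
\end{enumerate}
Suppose that they hold, and let $P\in\Omega_s$.
\begin{enumerate}[\rm(a)]
\item The set $\bigsqcup_m\{Q\in\Omega_{ms}:Q\sim P^{\oplus m}\}$ is the graph of an $s$-solution, and every $s$-solution through $P$ is a restriction of it.
\item A solution passes through $P$ if and only if $\E(P)=\R^{s\times s}$. In that case
$$L(P)=\{Q\in\Omega:\Theta_{PQ}=0,\ \Theta_{QP}=0\}$$
is the graph of a solution, and every solution through $P$ is a restriction of it.
\end{enumerate}
\end{theorem}

We call the solutions in (a) and (b) \emph{maximal}. If $F$ does not depend on the $U$-components, then $K={_0\Delta}F-{_1\Delta}F$, and (i) is the condition of \cite{KSV}. For analytic $F$, condition (ii) is the classical Frobenius condition on each $\Omega_n$, and so it generalizes the free curl condition of \cite{Aug}.

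We start with three facts that hold for every $F$.

\begin{lemma}\label{basic}
Let $P,Q\in\Omega$.
\begin{enumerate}[\rm(a)]
\item If $SX_Q=X_PS$, then $S\in\E(P,Q)$ if and only if $SU_Q=U_PS$. In particular, $SQ=PS$ implies $S\in\E(P,Q)$.
\item If $P=\bigoplus_iP_i$ and $Q=\bigoplus_jQ_j$ with summands in $\Omega$, then $[S_{ij}]\in\E(P,Q)$ if and only if $S_{ij}\in\E(P_i,Q_j)$ for all $i,j$.
\item Let $D=P\oplus Q$ and suppose that $N=\sm{P&H\\0&Q}\in\Omega$. Each of the conditions $I\in\E(D,N)$ and $I\in\E(N,D)$ holds if and only if $H$ is horizontal at $(P,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), apply \eqref{int} to the block inclusions and projections: the $(i,j)$ block of $\Theta_{PQ}(S)$ is $\Theta_{P_iQ_j}(S_{ij})$.

For (c), let $H=(Z,V)$, $\iota=\sm{I\\0}$ and $\pi=\sm{0&I}$. Then
$$N-D=\iota H\pi,\qquad \iota P=D\iota=N\iota,\qquad Q\pi=\pi D=\pi N.$$
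By \eqref{int}, both $F(D,N)(\iota Z\pi)$ and $F(N,D)(\iota Z\pi)$ equal $\iota F(P,Q)(Z)\pi$. Therefore $\Theta_{DN}(I)=-\Theta_{ND}(I)=\iota\big(V-F(P,Q)(Z)\big)\pi$.
\end{proof}

The next identity is the central computation.

\begin{proposition}\label{product}
If $S\in\E(P,Q)$ and $T\in\E(Q,R)$, then
$$\Theta_{PR}(ST)=K(P,Q,R)(SX_Q-X_PS,\ TX_R-X_QT).$$
\end{proposition}

\begin{proof}
Put $Z=SX_Q-X_PS$ and $W=TX_R-X_QT$. By hypothesis $SQ-PS=\widehat Z$ and $TR-QT=\widehat W$. Hence $STR-PST=S\widehat W+\widehat ZT$, and
$$\Theta_{PR}(ST)=\big(SF(Q,R)(W)-F(P,R)(SW)\big)-\big(F(P,R)(ZT)-F(P,Q)(Z)T\big).$$
By \eqref{diff}, the first bracket equals ${_0\Delta}F(P,Q,R)(SQ-PS,W)$ and the second equals ${_1\Delta}F(P,Q,R)(Z,TR-QT)$.
\end{proof}

\begin{lemma}\label{compose}
Assume condition {\rm(iii)} of Theorem \ref{main}.
\begin{enumerate}[\rm(a)]
\item $\E(P,Q)\E(Q,R)\subseteq\E(P,R)$. Hence $\sim$ is an equivalence relation, and $\E(P,Q)$ depends only on the classes of $P$ and $Q$.
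\item If $I\in\E(Q',P)$, $I\in\E(P,Q)$ and $X_{Q'}=X_Q$, then $Q'=Q\sim P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), multiply in $\E(P\oplus Q\oplus R)$ and use Lemma \ref{basic}(b). In (b) we get $I\in\E(Q',Q)$ from (a), so $U_{Q'}=U_Q$ by Lemma \ref{basic}(a).
\end{proof}

\begin{proposition}\label{maximal}
Condition {\rm(iii)} of Theorem \ref{main} implies its conclusions {\rm(a)} and {\rm(b)}.
\end{proposition}

\begin{proof}
We prove (b) first. Let $f$ be a solution through $P$. By \eqref{diff},
$$Sf(Y)-f(X)S=\Delta f(X,Y)(SY-XS)$$
for all $S$. With \eqref{eq}, this says that $\Theta_{QR}=0$ for all $Q,R$ in the graph. So $\E(P)=\R^{s\times s}$, and the graph lies in $L=L(P)$.

Conversely, let $\E(P)=\R^{s\times s}$. Then $P\in L$. The set $L$ is an nc set by Lemma \ref{basic}(b), and it is a union of equivalence classes by Lemma \ref{compose}(a). Let $Q,R\in L$. Each matrix unit of the appropriate size factors as $E_{i1}E_{1j}$ with $E_{i1}\in\E(Q,P)$ and $E_{1j}\in\E(P,R)$. Hence $\Theta_{QR}=0$, and Lemma \ref{basic}(a) gives
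$$SX_R=X_QS\quad\Longrightarrow\quad SU_R=U_QS.$$
The case $S=I$ shows that $L$ is the graph of a function $f$ on an nc set $\Gamma$. The general case shows that $f$ is an nc function.

Now take $Q,R\in L$ and any $Z$, and choose an invertible $r$ such that $N=\sm{Q&r\widehat Z\\0&R}\in\Omega$. By Lemma \ref{basic}(c), $N\sim Q\oplus R$, so $N\in L$. This means that $\sm{X_Q&rZ\\0&X_R}\in\Gamma$ and
$$f\left(\begin{bmatrix}X_Q&rZ\\0&X_R\end{bmatrix}\right)=\begin{bmatrix}U_Q&rF(Q,R)(Z)\\0&U_R\end{bmatrix}.$$
Thus $\Gamma$ is right admissible and $f$ satisfies \eqref{eq}.

For (a), consider the restriction of $F$ used to define $s$-solutions. Its modules are $\{S:S\otimes I_s\in\E(Q,R)\}$, so it satisfies (iii). There $P$ has size one and its module is $\R$, so (b) applies. The resulting graph consists of those $Q\in\Omega_{ms}$ with $e_i^\top\otimes I_s\in\E(P,Q)$ and $e_i\otimes I_s\in\E(Q,P)$ for $1\le i\le m$. By Lemma \ref{basic}(b), this is the condition $Q\sim P^{\oplus m}$.
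\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{product} gives (i)$\Rightarrow$(iii). Proposition \ref{maximal} gives (iii)$\Rightarrow$(iv), together with (a) and (b).

(iv)$\Rightarrow$(ii). Let $f$ be an $s$-solution through $P$, put $Y=X_P$, and let $Z,W\in\M^{s\times s}$. After rescaling $Z$, the graph of $f$ contains $\sm{P&\widehat Z\\0&P}$. Substitute this point in the first position of \eqref{eq}, and $P$ in the second. By \eqref{tri},
$${_0\Delta}\Delta f(Y,Y,Y)(Z,W)={_0\Delta}F(P,P,P)(\widehat Z,W).$$
In the same way, ${_1\Delta}\Delta f(Y,Y,Y)(Z,W)={_1\Delta}F(P,P,P)(Z,\widehat W)$. The left-hand sides agree by \eqref{cos}, so $K(P,P,P)=0$.

(ii)$\Rightarrow$(i). Let $D=P\oplus Q\oplus R$. Let $Z'$ have $Z$ in block $(1,2)$ and let $W'$ have $W$ in block $(2,3)$, all other blocks being zero. By \eqref{int}, $K(D,D,D)(Z',W')$ has $K(P,Q,R)(Z,W)$ in block $(1,3)$, while $K(D,D,D)(W',Z')=0$.
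\end{proof}

\begin{example}\label{riccati}
Let $\M=\N=\R$, $\Omega=(\R^2)_{\nc}$ and $F(P,Q)(Z)=U_PZU_Q$. Then \eqref{eq} is the Riccati equation $\Delta f(X,Y)(Z)=f(X)Zf(Y)$. Both terms of the curvature equal $U_PZU_QWU_R$, so $F$ is involutive. For the initial point $(0,1)$, the relations \eqref{leaf} read $U-I=XU=UX$. The maximal solution is therefore $(I-X)^{-1}$, defined exactly where the inverse exists. Unlike antiderivatives, maximal solutions need not be defined everywhere.
\end{example}

\section{First Integrals of NC Equations}

We keep $\Omega$ and $F$ as in Section 1, and we do not assume that $F$ is involutive. A \emph{first integral} is an nc function $g\colon\Omega\to\V_{\nc}$, for some module $\V$, such that each $\Delta g(P,Q)$ vanishes on the horizontal matrices. It is \emph{complete} if each $\Delta g(P,Q)$ vanishes on no others. Classically, involutivity is equivalent to the local existence of a complete first integral. The nc criterion is different. Here a prime on a set of matrices denotes its commutant.

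\begin{theorem}\label{integrals}
Let $\R$ be a field. There is a complete first integral on $\Omega$ if and only if $\E(P)=\E(P)''$ for every $P\in\Omega$.
\end{theorem}

We first describe first integrals without derivatives. For a size-preserving map $g\colon\Omega\to\V_{\nc}$, let $\E_g(P,Q)$ be the set of matrices $S$ over $\R$ with $Sg(Q)=g(P)S$.

\begin{lemma}\label{natural}
The map $g$ is a first integral if and only if $\E(P,Q)\subseteq\E_g(P,Q)$ for all $P,Q$. It is a complete first integral if and only if equality holds for all $P,Q$.
\end{lemma}

\begin{proof}
If $g$ is an nc function, then $Sg(Q)-g(P)S=\Delta g(P,Q)(SQ-PS)$. This gives both forward implications. Conversely, the inclusions make $g$ an nc function, by Lemma \ref{basic}(a). Given $H$, rescale it and form $D$ and $N$ as in Lemma \ref{basic}(c). Then $H$ is horizontal if and only if $I\in\E(D,N)$. By \eqref{tri}, $\Delta g(P,Q)(H)=0$ if and only if $I\in\E_g(D,N)$. Both reverse implications follow.
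\end{proof}

The argument below is of the type used in Tannaka duality. The theorem may be compared with Sweedler's correspondence between coideals and division subrings \cite{Swe}, where no extra condition appears.

\begin{proof}[Proof of Theorem \ref{integrals}]
Let $g$ be complete. By Lemma \ref{natural}, $\E(P)$ is the commutant of the matrices obtained by applying linear functionals entrywise to $g(P)$. Every commutant equals its own bicommutant.

For the converse, let $\Phi\subseteq\Omega$ be finite and nonempty. Let $\B_\Phi$ be the space of families $(b_P)_{P\in\Phi}$ of matrices over $\R$, with $b_P$ of the size of $P$, such that $Sb_Q=b_PS$ for all $P,Q\in\Phi$ and $S\in\E(P,Q)$. Put $D_\Phi=\bigoplus_{P\in\Phi}P$. The block projections lie in $\E(D_\Phi)$, so Lemma \ref{basic}(b) gives
\begin{equation}\label{comm}
\E(D_\Phi)'=\Big\{\bigoplus_{P\in\Phi}b_P:\ b\in\B_\Phi\Big\}.
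\end{equation}
Let $\B$ be the inverse limit of the finite-dimensional spaces $\B_\Phi$ under restriction.

For each $\Phi$ there is a finite $\Psi\supseteq\Phi$ such that $\B$ and $\B_\Psi$ have the same image in $\B_\Phi$. Indeed, $\B$ is the dual of $\varinjlim\B_\Psi^*$, so the annihilator of its image is the kernel of $\B_\Phi^*\to\varinjlim\B_\Psi^*$. This kernel is finite-dimensional, so it equals the kernel of $\B_\Phi^*\to\B_\Psi^*$ for some $\Psi$.

Define $g(P)=(b_P)_{b\in\B}$, a matrix over $\V=\R^{\B}$. Then $\E(P,Q)\subseteq\E_g(P,Q)$. Let $T\in\E_g(P,Q)$, and choose $\Psi$ as above for $\Phi=\{P,Q\}$. Then $Tb_Q=b_PT$ for all $b\in\B_\Psi$. By \eqref{comm}, the matrix with $T$ in block $(P,Q)$ and zeros elsewhere belongs to $\E(D_\Psi)''=\E(D_\Psi)$. Hence $T\in\E(P,Q)$, and $g$ is complete by Lemma \ref{natural}.
\end{proof}

A bicommutant is an algebra, so the condition of Theorem \ref{integrals} implies involutivity. The converse is false.

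\begin{example}\label{counter}
Take the Riccati equation of Example \ref{riccati} over a field. For $P=(X,U)$,
$$\Theta_{PP}(S)=(I+UX)SU-US(I+XU).$$
At the point $P=(-E_{12},E_{21})$ of size two this becomes
$$\Theta_{PP}(S)=E_{11}SE_{21}-E_{21}SE_{22}=S_{12}(E_{11}-E_{22}).$$
So $\E(P)$ is the algebra of lower triangular matrices, and its bicommutant is $\R^{2\times2}$. No right admissible nc set containing $P$ carries a complete first integral.
\end{example}

\section{Integrability of Higher Order NC Forms}

Fix nonempty right admissible nc sets $\Omega^{(j)}\subseteq\M_{j,\nc}$ and modules $\N_j$, for $0\le j\le k$. For a tuple $\mathbf p=(p_0,\ldots,p_k)$ of nonnegative integers, let $\A^{\mathbf p}$ be the following module of nc functions of order $k+|\mathbf p|$, where $|\mathbf p|=\sum_jp_j$. The points form $k+1$ consecutive groups, and group $j$ consists of $p_j+1$ points of $\Omega^{(j)}$. The linear arguments inside group $j$ have entries in $\M_j$, the one between groups $j-1$ and $j$ has entries in $\N_j$, and the values have entries in $\N_0$. The elements of $\A^p=\bigoplus_{|\mathbf p|=p}\A^{\mathbf p}$ are the \emph{forms of degree $p$}.

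Let $\delta_{j,i}$ be the difference-differential operator at point $i$ of group $j$, for $0\le i\le p_j$. On $\A^{\mathbf p}$ put
$$d_j=\sum_{i=0}^{p_j}(-1)^i\delta_{j,i},\qquad \sigma_j=(-1)^{p_0+\cdots+p_{j-1}},\qquad d=\sum_{j=0}^k\sigma_jd_j.$$
By \eqref{cos}, $d_j^2=0$ and $d_id_j=d_jd_i$, so $d^2=0$. By a \emph{constant} we mean an element of $\A^0$ whose value has entries
$$\sum_{\alpha_1,\ldots,\alpha_{k-1}}c(Z^1_{\alpha_0\alpha_1},\ldots,Z^k_{\alpha_{k-1}\alpha_k})$$
for a fixed $k$-linear map $c\colon\N_1\times\cdots\times\N_k\to\N_0$. For $k=0$ we mean $cI$ with $c\in\N_0$.

\begin{theorem}\label{poincare}
The linear maps $\cH\colon\A^p\to\A^{p-1}$ given by \eqref{H} below satisfy $d\cH+\cH d=\id$ on $\A^p$ for all $p\ge1$. Consequently a form $\omega$ of positive degree has an antiderivative if and only if $d\omega=0$, and then $\omega=d\cH\omega$. The kernel of $d$ on $\A^0$ consists of the constants.
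\end{theorem}

A form of degree one is a tuple $(F_0,\ldots,F_k)$. It equals $df$ when ${_j\Delta}f=F_j$ for all $j$, and $d$ annihilates it when ${_i\Delta}F_j={_{j+1}\Delta}F_i$ for all $i\le j$. So the case $p=1$ is \cite[Theorems 1.1 and 2.1]{KSV}. The algebraic model for the general case is the acyclicity of universal differential forms; see \cite{CQ}.

Choose $Y^j\in\Omega^{(j)}_{s_j}$ for each $j$. We work in one group $j$, and write $Y=Y^j$, $s=s_j$ and $\delta_i=\delta_{j,i}$. For $X\in\Omega^{(j)}_n$ let
$$\iota=I_n\otimes e_1\in\R^{ns\times n},\qquad\pi=\iota^\top,\qquad\eta(X)=\iota X-Y^{\oplus n}\iota.$$
For $\omega\in\A^{\mathbf p}$ define, with $X$ the first point of the group,
\begin{align*}
h_j\omega[A,X,B]&=\omega[A\pi,Y^{\oplus n},\eta(X),X,B]&&\text{if }p_j>0,\\
\varepsilon_j\omega[A,X,B]&=\omega[A\pi,Y^{\oplus n},\iota B]&&\text{if }p_j=0.
\end{align*}
Put $h_j\omega=0$ if $p_j=0$, and $\varepsilon_j\omega=0$ if $p_j>0$.

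\begin{lemma}\label{homotopy}
The functions $h_j\omega$ and $\varepsilon_j\omega$ are nc functions, and $d_jh_j+h_jd_j=\id-\varepsilon_j$.
\end{lemma}

\begin{proof}
For $S\in\R^{n\times n'}$ put $\widetilde S=S\otimes I_s$. Then $S\pi=\pi\widetilde S$, $\widetilde S\iota=\iota S$ and $\widetilde SY^{\oplus n'}=Y^{\oplus n}\widetilde S$. If $SX'=XS$, then also $\widetilde S\eta(X')=\eta(X)S$. Using \eqref{int} for $\omega$, we can therefore move $S$ from $A$ to $B$ in either definition. This proves \eqref{int} at the first point of the group. At the other points it is inherited from $\omega$.

Write $h=h_j$. Since $\pi\iota=I$, formula \eqref{diff} gives
\begin{equation}\label{hd}
h\delta_0\omega[A,X,B]=\omega[A,X,B]-\omega[A\pi,Y^{\oplus n},\iota B].
\end{equation}
For $p_j=0$ this is the assertion.

Let $p_j>0$. For $\widetilde X=\sm{X&Z\\0&X'}$ we have $\eta(\widetilde X)=\sm{\eta(X)&\iota Z\\0&\eta(X')}$. Apply \eqref{tri} first at $Y^{\oplus n}\oplus Y^{\oplus n'}$ and then at $\widetilde X$ to obtain
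\begin{align*}
\delta_0h\omega[A,X,Z,X',B]
&=\omega\big[A\pi,Y^{\oplus n},\sm{\eta(X)&\iota Z},\widetilde X,\sm{0\\B}\big]\\
&=h\delta_1\omega[A,X,Z,X',B]+\omega[A\pi,Y^{\oplus n},\iota Z,X',B].
\end{align*}
Adding \eqref{hd}, with $Z$ in place of $B$, gives $\delta_0h+h\delta_0-h\delta_1=\id$. The remaining terms of $d_jh+hd_j$ cancel in pairs, because $\delta_ih=h\delta_{i+1}$ for $i\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
For $i\ne j$ the operators $d_i$ and $h_j$ commute. Indeed, they act at different points, and if they both alter a linear argument, they multiply it on opposite sides. Hence $\sigma_id_i$ and $\sigma_jh_j$ anticommute, and Lemma \ref{homotopy} yields
$$d(\sigma_jh_j)+(\sigma_jh_j)d=\id-\varepsilon_j.$$
As $d^2=0$, it follows that $\varepsilon_j$ commutes with $d$. Define
\begin{equation}\label{H}
\cH=\sum_{j=0}^k\sigma_jh_j\,\varepsilon_{j-1}\cdots\varepsilon_0,
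\end{equation}
and put $\varepsilon=\varepsilon_k\cdots\varepsilon_0$. Then
$$d\cH+\cH d=\sum_{j=0}^k(\id-\varepsilon_j)\varepsilon_{j-1}\cdots\varepsilon_0=\id-\varepsilon.$$
The operator $\varepsilon$ vanishes in positive degree, which proves the first two assertions.

If $f\in\A^0$ and $df=0$, then $f=\varepsilon f$. Expanding the direct sums by \eqref{tri} shows that $\varepsilon f$ is the constant for which $c(z_1,\ldots,z_k)$ is the $(1,1)$ entry of $f(Y^0,\ldots,Y^k)(z_1E_{11},\ldots,z_kE_{11})$. Conversely, \eqref{tri} with $A_2=0$ and $B_1=0$ shows that $d$ annihilates the constants.
\end{proof}

For $k=0$ and any $Y\in\Omega^{(0)}_s$, the antiderivative of \cite[Theorem 1.1]{KSV} is thus given in every size $n$ by
$$f(X)=\pi F(Y^{\oplus n},X)(\iota X-Y^{\oplus n}\iota)+cI.$$

\section{Special Cases of Complete Integrability}

We return to equation \eqref{eq} and consider two classes of right-hand sides.

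\subsection{The Right-Hand Side is an NC Polynomial}

Let $\R=\Bbbk$ be a field, $\M=\Bbbk^\mu$, $\N=\Bbbk^\nu$ and $\Omega=(\M\oplus\N)_{\nc}$. Let $\mathbb A=\Bbbk\langle x_1,\ldots,x_\mu,u_1,\ldots,u_\nu\rangle$. We evaluate tensors by $(p\otimes q)(P,Q)(Z)=p(P)Zq(Q)$, and suppose that the components of $F$ are
$$F_\beta(P,Q)(Z)=\sum_{\alpha=1}^\mu F_{\beta\alpha}(P,Q)(Z_\alpha),\qquad F_{\beta\alpha}\in\mathbb A\otimes\mathbb A.$$
We write $U$ as a block column. If $a_1,\ldots,a_\mu$ are matrices over $\mathbb A$ of one size, with $\ell$ columns, we put $a(P;Z)=\sum_\alpha a_\alpha(P)(I_\ell\otimes Z_\alpha)$. Every involutive equation of this kind can be solved in closed form.

\begin{theorem}\label{poly}
Let $F$ be an involutive nc polynomial. There are $\ell\ge0$ and matrices $a_\alpha\in\mathbb A^{\nu\times\ell}$, $b\in\mathbb A^{\ell\times1}$, $c_\alpha\in\mathbb A^{\ell\times\ell}$ with the following property. For every $P$, one has $(X_P+Z,U)\sim P$ if and only if $I-c(P;Z)$ is invertible and
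\begin{equation}\label{lft}
U=U_P+a(P;Z)\big(I-c(P;Z)\big)^{-1}b(P).
\end{equation}
\end{theorem}

The proof adapts the realization of rational series from a finite-dimensional shift-invariant space \cite{BR}. The equation satisfied by $c$ is a version of Voiculescu's corepresentation equation \cite{Voi00}.

\begin{proof}
Give the tensor powers of $\mathbb A$ the outer bimodule structure. Let $\partial_\alpha\colon\mathbb A\to\mathbb A\otimes\mathbb A$ be the derivation with $\partial_\alpha x_\alpha=1\otimes1$, $\partial_\alpha x_\gamma=0$ for $\gamma\ne\alpha$, and $\partial_\alpha u_\beta=F_{\beta\alpha}$. By the Leibniz rule,
\begin{equation}\label{total}
\Delta p(P,Q)(\widehat Z)=\sum_\alpha(\partial_\alpha p)(P,Q)(Z_\alpha),\qquad p\in\mathbb A.
\end{equation}
Put $\kappa_{\gamma\alpha}=(\partial_\gamma\otimes\id)\partial_\alpha-(\id\otimes\partial_\alpha)\partial_\gamma$. By \eqref{total}, component $\beta$ of $K(P,Q,R)(Z,W)$ is the sum over $\gamma,\alpha$ of the tensors $\kappa_{\gamma\alpha}u_\beta$, evaluated at $(P,Q,R)$ on $(Z_\gamma,W_\alpha)$. A free polynomial that vanishes on matrices of all sizes is zero, so $K=0$ gives $\kappa_{\gamma\alpha}u_\beta=0$. In particular, $F$ remains involutive over every commutative $\Bbbk$-algebra.

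The map $\kappa_{\gamma\alpha}$ is a derivation: on a product $pq$, both of its terms produce the same cross term $(\partial_\gamma p\otimes1)(1\otimes\partial_\alpha q)$. It also annihilates $x_1,\ldots,x_\mu$. Hence $\kappa_{\gamma\alpha}=0$ on $\mathbb A$.

Let $\mathbb B$ be the span of the elements $(\lambda\otimes\id)F_{\beta\gamma}$ with $\lambda\in\mathbb A^*$. It is finite-dimensional, and $F_{\beta\alpha}\in\mathbb A\otimes\mathbb B$. Applying $\lambda\otimes\id\otimes\id$ to
$$(\id\otimes\partial_\alpha)F_{\beta\gamma}=(\partial_\gamma\otimes\id)F_{\beta\alpha}$$
shows that $\partial_\alpha\mathbb B\subseteq\mathbb A\otimes\mathbb B$. Let $b$ be a column whose entries form a basis of $\mathbb B$. Let $\odot$ denote the matrix product in which entries are multiplied by $\otimes$. There are matrices $a_\alpha,c_\alpha$ with
$$\partial_\alpha u=a_\alpha\odot b,\qquad\partial_\alpha b=c_\alpha\odot b.$$
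Since $\kappa_{\gamma\alpha}b=0$ and the entries of $b$ are independent, $\partial_\gamma c_\alpha=c_\gamma\odot c_\alpha$.

Suppose that $Q=(X_P+Z,U)\sim P$. Then $Q-P=\widehat Z$, so the left-hand side of \eqref{total} is $p(Q)-p(P)$. Taking for $p$ the entries of $u$, $b$ and $c_\alpha$, we get
\begin{gather*}
U-U_P=a(P;Z)b(Q),\qquad \big(I-c(P;Z)\big)b(Q)=b(P),\\
\big(I-c(P;Z)\big)c_\alpha(Q)=c_\alpha(P).
\end{gather*}
The last relation gives $\big(I-c(P;Z)\big)\big(I+c(Q;Z)\big)=I$, and then the first two give \eqref{lft}. This argument is valid over every commutative $\Bbbk$-algebra.

For the converse, let the entries of $Z$ be commuting indeterminates $z$, work over $\Bbbk[[z]]$, and put $X=X_P+Z$. The maps
$$U\mapsto U_P+F(P,(X,U))(Z),\qquad U\mapsto U_P+F((X,U),P)(Z)$$
are $z$-adic contractions. By Lemma \ref{compose}(b) they have the same fixed point $U$, and $(X,U)\sim P$. So $U$ is given by \eqref{lft}. Thus the right-hand side of \eqref{lft} satisfies the polynomial equations \eqref{leaf} over the subring $\Bbbk[z][\det(I-c(P;Z))^{-1}]$. We may now specialize $z$ to any value at which this determinant is nonzero.
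\end{proof}

\begin{corollary}\label{rational}
If $F$ is an involutive nc polynomial, every solution is given on its whole domain by an nc rational expression. Moreover,
$$g(P)=U_P-a(P;X_P)\big(I+c(P;X_P)\big)^{-1}b(P)$$
is a complete first integral on the right admissible nc set where the inverse exists.
\end{corollary}

\begin{proof}
Let $P\in\Omega_s$ and $Q=(X,f(X))\in\Omega_n$ lie on the graph of a solution. The point $Q\otimes I_s$ is similar to $Q^{\oplus s}$, so it belongs to $L(P)$, and hence $Q\otimes I_s\sim P^{\oplus n}$. Therefore $f(X)\otimes I_s$ is given by \eqref{lft} at $P^{\oplus n}$, with $Z=X\otimes I_s-I_n\otimes X_P$. After a reordering of rows and columns, the matrix to be inverted is the value at $X$ of a fixed affine pencil of size $\ell s$ over $\Bbbk$, and the factors beside it are fixed matrices of degree at most one in $X$.

For the second assertion, Theorem \ref{poly} gives $P\sim(0,g(P))$. By Lemmas \ref{compose}(a) and \ref{basic}(a), $\E(P,Q)=\E_g(P,Q)$, so Lemma \ref{natural} applies.
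\end{proof}

\subsection{The Right-Hand Side is Complex Analytic}

Let $\R=\CC$ and let the modules be complete operator spaces, with the maximum norm on $\M\oplus\N$. The nc ball about $P$ is
$$B_{\nc}(P,\epsilon)=\bigsqcup_m\{Q:\|Q-P^{\oplus m}\|<\epsilon\}.$$
An nc function on open nc sets is \emph{analytic} if, for each choice of sizes, it is holomorphic with values in the bounded multilinear maps. It is \emph{uniformly analytic} if it is also defined and bounded on a product of nc balls about each tuple of points. The operator $\cH$ of Theorem \ref{poincare} preserves both classes, since it only inserts the points $Y^{\oplus n}$, the contractions $\iota,\pi$ and the affine function $\eta$, with $\|\eta(X)\|\le\|X\|+\|Y\|$.

\begin{theorem}\label{analytic}
Let $F$ be involutive and analytic. Then the maximal solutions and $s$-solutions have open domains and are analytic. Suppose further that $P\in\Omega_s$, that $\Omega$ contains
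$$\mathbb D=\bigsqcup_m\{(X,U):\|X-X_P^{\oplus m}\|<r_1,\ \|U-U_P^{\oplus m}\|<r_2\},$$
and that $\|F\|\le M$ on $\mathbb D\times\mathbb D$. Then the maximal $s$-solution through $P$, and the maximal solution if there is one, are defined and bounded on $B_{\nc}(X_P,\min\{r_1,r_2/M\})$.
\end{theorem}

The radius is optimal: take $\M=\N=\CC$, $P=(0,0)$, $\Omega=\mathbb D$ and $F(Q,R)(Z)=MZ$.

We use the theorem of Earle and Hamilton \cite{EH} in the following form. A holomorphic map of an open ball in a Banach space into a smaller concentric ball has a unique fixed point, and its iterates converge to that point.

\begin{lemma}\label{transport}
Let $F$ be involutive and analytic, and let $P\in\Omega_n$. Suppose that $\Omega_n$ contains $\mathbb D_1=\{(X,U):\|X-X_P\|<r_1,\ \|U-U_P\|<r_2\}$ and that $\|F\|\le M$ on $\mathbb D_1\times\mathbb D_1$. On the set of pairs $(Q,X)$ with
$$Q\in\mathbb D_1,\qquad\|X-X_P\|<r_1,\qquad\|U_Q-U_P\|+M\|X-X_Q\|<r_2,$$
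there is a holomorphic function $v$ such that $(X,v(Q,X))\in\mathbb D_1$ and $(X,v(Q,X))\sim Q$.
\end{lemma}

\begin{proof}
Each of the maps
$$U\mapsto U_Q+F(Q,(X,U))(X-X_Q),\qquad U\mapsto U_Q+F((X,U),Q)(X-X_Q)$$
sends the ball $\|U-U_P\|<r_2$ into a smaller concentric ball. By Lemma \ref{compose}(b), their fixed points coincide and give a point equivalent to $Q$. The iterates of $U_P$ are holomorphic in $(Q,X)$ and uniformly bounded, so their pointwise limit is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Each maximal graph is a union of equivalence classes. For the first assertion, apply Lemma \ref{transport} with $Q=P$ an arbitrary point of the graph. For the second, apply it with both points equal to $P^{\oplus m}$.
\end{proof}

The first integrals of Theorem \ref{integrals} come with no regularity. Our last theorem supplies analytic ones. By Example \ref{counter}, its hypothesis on $\E(P)$ cannot be dropped.

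\begin{theorem}\label{slice}
Let $F$ be involutive and uniformly analytic, and let $P\in\Omega_s$. If the algebra $\E(P)$ is semisimple, there is a bounded analytic complete first integral on an nc ball about $P$. It has finitely many components if $\dim\N<\infty$.
\end{theorem}

The hypothesis holds at every point of size one and at every point on the graph of a solution. It also holds if the spaces carry involutions, $P=P^*$ and $F(P,P)(Z^*)=F(P,P)(Z)^*$, since $\E(P)$ is then a $*$-algebra. The last part of the proof follows the idea of Luna's slice theorem \cite{Lun}.

\begin{proof}
Write $\cS=\E(P)$. By a \emph{uniform family} we mean holomorphic maps indexed by $m$, defined and bounded on balls, with radius and bound independent of $m$. By the Cauchy estimates, their first and second derivatives are bounded independently of $m$ on balls of half the radius. Hence uniform families that send centers to centers can be composed after shrinking the radius. We use Lemmas \ref{basic} and \ref{compose} throughout.

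\emph{Step 1.} Let $\Lambda$ be invertible in $\CC^{s\times s}\otimes\cS=\E(P^{\oplus s})$, and put $\Lambda_m=\Lambda^{\oplus m}$. We claim that there is a uniform family $\rho$, defined near $P^{\oplus ms}$ and fixing that point, such that
\begin{equation}\label{rho}
X_{\rho(Q)}=X_P^{\oplus ms},\qquad\Lambda_m\in\E(\rho(Q),Q),\qquad\Lambda_m^{-1}\in\E(Q,\rho(Q)).
\end{equation}
If $\Lambda$ is close to $I$, let $\rho(Q)$ be the point over $X_P^{\oplus ms}$ that is equivalent to $\Lambda_mQ\Lambda_m^{-1}$, as given by Lemma \ref{transport}. Then \eqref{rho} holds. For $Q=P^{\oplus ms}$ we have $I=\Lambda_m\Lambda_m^{-1}\in\E(\rho(Q),Q)$, so $\rho(Q)=Q$. The unit group of a finite-dimensional complex algebra is connected. So a general $\Lambda$ is a product of units close to $I$, and we compose the corresponding families.

\emph{Step 2.} We construct a uniform family $G$, sending $Q$ near $P^{\oplus m}$ to an $ms\times ms$ matrix over $\V=\N^{s\times s}$, such that $G(P^{\oplus m})=0$ and
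\begin{equation}\label{G}
S\in\E(Q,R)\iff SG(R)=G(Q)S\qquad\text{for }S\in\CC^{m\times m'}\otimes\cS.
\end{equation}

Make $\CC^s\otimes\cS$ an $\cS$-bimodule, with the left action on the first factor and the right action on the second. Both factors are faithful, so this bimodule contains every simple bimodule. As $\cS$ is a sum of pairwise nonisomorphic simple bimodules, it is a direct summand. By counting multiplicities, the complement is free of rank $s-1$ as a right module. The resulting change of basis is a unit $\Lambda\in\CC^{s\times s}\otimes\cS$ with
$$\Lambda\big(S\oplus\tau(S)\big)\Lambda^{-1}=S\otimes I_s\qquad(S\in\cS)$$
for some linear map $\tau\colon\cS\to\CC^{(s-1)\times(s-1)}\otimes\cS$. Let $\rho$ be the family of Step 1 for this $\Lambda$.

For $Q$ near $P^{\oplus m}$, let $Q^+$ be the matrix indexed by $\CC^m\otimes\CC^s\otimes\CC^s$ that is the direct sum of $Q$ on $\CC^m\otimes e_1\otimes\CC^s$ and $P^{\oplus m(s-1)}$ on the orthogonal complement. Then $\|Q^+-P^{\oplus ms}\|=\|Q-P^{\oplus m}\|$. Put
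$$G(Q)=U_{\rho(Q^+)}-U_P^{\oplus ms}.$$
For $S$ as in \eqref{G}, let $S^+$ be obtained by replacing each block $S_{ij}$ by $S_{ij}\oplus\tau(S_{ij})$. In the decomposition just used, $S^+$ is the direct sum of $S$ and a matrix with blocks in $\cS$. Also $\Lambda_mS^+\Lambda_{m'}^{-1}=S\otimes I_s$. By \eqref{rho},
$$S\in\E(Q,R)\iff S^+\in\E(Q^+,R^+)\iff S\otimes I_s\in\E(\rho(Q^+),\rho(R^+)).$$
Since $S\otimes I_s$ intertwines the multiples of $P$, Lemma \ref{basic}(a) now gives \eqref{G}.

\emph{Step 3.} By \eqref{G}, $G$ is an nc function when points and values are regarded as matrices of $s\times s$ blocks. With $\Delta$ taken in that sense, define
$$\lambda\colon\CC^{s\times s}\to\V^{s\times s},\qquad\lambda(T)=\Delta G(P,P)(TP-PT).$$
We claim that $\lambda$ is an $\cS$-bimodule map with kernel $\cS$. Write $w(T)=\sm{I&T\\0&I}$. For small $T$ put
$$P_T=w(T)P^{\oplus2}w(-T)=\begin{bmatrix}P&TP-PT\\0&P\end{bmatrix},\qquad\text{so that}\qquad G(P_T)=\begin{bmatrix}0&\lambda(T)\\0&0\end{bmatrix}.$$
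By \eqref{G}, $\lambda(T)=0$ if and only if $I\in\E(P^{\oplus2},P_T)$. By Lemma \ref{basic}(c), this means $T\in\cS$. Next, let $A,B\in\cS$ be invertible and put $C=A\oplus B^{-1}$. Then $C=w(ATB)\,C\,w(-T)\in\E(P_{ATB},P_T)$, so \eqref{G} gives $\lambda(ATB)=A\lambda(T)B$. The units span $\cS$, and the claim follows.

Choose a bimodule complement $\cS^c$ of $\cS$ in $\CC^{s\times s}$. There is a bounded bimodule map $\phi\colon\V^{s\times s}\to\cS^c$ with $\phi\lambda=\id$ on $\cS^c$. To obtain it, first apply entrywise a bounded projection onto a finite-dimensional subspace of $\V$ containing the entries of all $\lambda(T)$, and then use semisimplicity. As $\phi$ has finite rank, the maps $\phi_m=\id_{\CC^{m\times m}}\otimes\phi$ are uniformly bounded.

\emph{Step 4.} For small $T\in\CC^{m\times m}\otimes\cS^c$ put
$$\Psi(Q,T)=\phi_m\big(G((I+T)Q(I+T)^{-1})\big).$$
This is a uniform family with $\Psi(P^{\oplus m},0)=0$. By \eqref{diff}, the derivative of $G$ at $P^{\oplus m}$ is $\Delta G(P^{\oplus m},P^{\oplus m})$, which acts block by block. So the derivative of $\Psi$ in $T$ at $(P^{\oplus m},0)$ is $\id\otimes\phi\lambda=\id$. Hence there are $\epsilon,\epsilon'>0$, independent of $m$, such that $T\mapsto T-\Psi(Q,T)$ is a $\frac12$-contraction of the ball $\|T\|\le\epsilon'$ into itself for every $Q\in B_{\nc}(P,\epsilon)$. Its fixed point $T(Q)$ is the only zero of $\Psi(Q,\cdot)$ in that ball. The fixed points form a uniform family with $T(P^{\oplus m})=0$.

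Call $Q\in B_{\nc}(P,\epsilon)$ \emph{normalized} if $\Psi(Q,0)=0$. We claim that
\begin{equation}\label{normal}
\E(Q,R)\subseteq\CC^{m\times m'}\otimes\cS\qquad\text{for normalized }Q,R.
\end{equation}
Let $S\in\E(Q,R)$ be small, and write $S=S_0+S_1$, with the blocks of $S_0$ in $\cS$ and those of $S_1$ in $\cS^c$. The point $D=Q\oplus R$ is normalized. Put $\widetilde D=w(S_1)Dw(-S_1)$. Since $w(-S)\in\E(D)$, we have
$$w(-S_0)=w(S_1)w(-S)\in\E(\widetilde D,D).$$
By \eqref{G}, $G(\widetilde D)=w(-S_0)G(D)w(S_0)$. As $\phi$ is a bimodule map, it follows that $\Psi(D,w(S_1)-I)=0$. Uniqueness of the zero forces $S_1=0$, which proves \eqref{normal}.

Finally, put $J_Q=I+T(Q)$ and $Q^\circ=J_QQJ_Q^{-1}$. For $Q$ in a smaller nc ball, $Q^\circ$ is normalized. Let $C_1,\ldots,C_t$ span the commutant of $\cS$, and define on that ball
$$g(Q)=J_Q^{-1}\big(G(Q^\circ),C_1^{\oplus m},\ldots,C_t^{\oplus m}\big)J_Q.$$
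This is bounded and holomorphic. Given $S$, put $S^\circ=J_QSJ_R^{-1}$. Then $Sg(R)=g(Q)S$ if and only if the blocks of $S^\circ$ lie in $\cS''=\cS$ and $S^\circ G(R^\circ)=G(Q^\circ)S^\circ$. By \eqref{G} and \eqref{normal}, this is equivalent to $S^\circ\in\E(Q^\circ,R^\circ)$, and hence to $S\in\E(Q,R)$. By Lemma \ref{natural}, $g$ is a complete first integral.
\end{proof}

\begin{remark}
Theorem \ref{integrals} has no global analytic version. For the Riccati equation over $\CC$, let $\Omega$ be the open nc set of those $(X,U)$ for which $I+U(X-yI)$ is invertible for some $y\in\CC$. By Theorem \ref{poly}, with $a=b=c=u$, every $P\in\Omega$ is equivalent to a point $(yI,V)$. So $\E(P)=\{V\}'$, and a complete first integral exists. On $\Omega_1=\CC^2$, however, every first integral factors through the surjective submersion $(x,u)\mapsto[u:1+ux]$ onto the Riemann sphere. An analytic one is therefore constant on $\Omega_1$ and cannot be complete.

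We do not know whether the bicommutant condition on an nc ball about $P$ always yields an analytic complete first integral on a smaller ball when $\E(P)$ is not semisimple.
\end{remark}

\end{document}
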